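\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\lan}{\lambda}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\N}{{\bf N}}
\newcommand{\R}{{\bf R}}
\newcommand{\J}{{\bf J}}
\newcommand{\Pibf}{{\bf\Pi}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cW}{{\cal W}}
\newcommand{\od}{\overline{\delta}}
\newcommand{\ot}{\overline{\tau}}
\newcommand{\ol}{\overline{\ell}}

\begin{document}

\title{A short proof of the quantitative recurrence theorem\\ for expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fern\'andez, Meli\'an and Pestana estimated the size of the set of points whose
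orbit under an expanding map lies in the ball $B(x_0,r_n)$ at infinitely many
times $n$. We give a short proof of their dimension theorem, in which Baire's
theorem takes the place of the Cantor set construction. We also give a short
proof of their measure theorem. One clause of the dimension theorem assumes that
the Markov partitions are regular. We prove it with regularity understood as
their argument uses it, and we show that it is false with the definition as
printed.
\end{abstract}

\section{Introduction}

Almost every orbit of an ergodic transformation comes arbitrarily close to a
prescribed point of the support of the measure. If we also prescribe the speed
of approach, the orbits which achieve it may form a null set, and one asks for
its dimension. For expanding maps of metric spaces this question was studied by
J.L. Fern\'andez, M.V. Meli\'an and D. Pestana in \cite{FMP}. Our aim is to prove
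their main theorem by a much shorter route.

\medskip

In all that follows $(X,d)$ is a separable, locally complete metric space, and
$\lan$ is a finite non-atomic Borel measure with support $X$. Given
$T:X\longrightarrow X$, a point $x_0$ and a non increasing sequence $\{r_n\}$ of
positive numbers, we write
\begin{align*}
\cW&=\{x:\ d(T^n(x),x_0)<r_n \ \text{for infinitely many } n\},\\
\cW_0&=\{x:\ \liminf_{n\to\infty} d(T^n(x),x_0)/r_n=0\}\subset\cW .
\end{align*}

\medskip

\noindent{\bf Expanding maps.}

\medskip

The precise definition of an expanding system $(X,d,\lan,T)$ is recalled in
Section \ref{expanding}. Such a system comes with a finite or countable Markov
partition $\cP_0$, its refinements $\Pibf=\{\cP_n\}$, an expansion rate
$\beta>1$, and an invariant probability $\mu$ equivalent to $\lan$, whose entropy
we call $h$. The points which lie in a block of every $\cP_n$ form a set $X_0$ of
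full measure, and $P(n,x)$ stands for the block of $\cP_n$ containing $x$.

\begin{definition}
For $x_0\in X_0$ let $D_t=P(t,x_0)$, $a_t=\lan(D_t)$, $\rho_t=\diam D_t$, and
$$
\od=\limsup_{t\to\infty}\frac{\log a_t}{\log\rho_t}\,,\qquad
\ot=\limsup_{t\to\infty}\frac1t\log\frac{a_{t-1}}{a_t}\,,\qquad
\ol=\limsup_{n\to\infty}\frac1n\log\frac1{r_n}\,.
$$
\end{definition}

If the entropy $H_\mu(\cP_0)$ of the partition is finite, then $\ot=0$ and
$\od<\infty$ for almost every $x_0$, by (\ref{smb}) below. Thus the next result
contains \cite[Theorem 1.1]{FMP}.

\begin{theorem}\label{measure}
Let $(X,d,\lan,T)$ be an expanding system and let $x_0\in X_0$. If
$\sum_n r_n^{\delta}=\infty$ for some $\delta>\od+\ot/\log\beta$, then $\cW_0$
has full $\lan$-measure.
\end{theorem}

The main theorem concerns the dimensions $\Dim_{\Pibf,\lan}$ and $\Dim_\lan$,
which are defined through covers by blocks and by balls respectively (see
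Section \ref{grids}).

\begin{theorem}\label{main}
Let $(X,d,\lan,T)$ be an expanding system with $H_\mu(\cP_0)<\infty$, let $U$ be
a nonempty open set and let $x_0\in X_0$. Suppose that $\od$ and $\ol$ are
finite, and put
$$
L=\od\,\ol\,,\qquad \theta=\ol\,\min\{\od,\ \ot/\log\beta\}\,.
$$
Then the set $Z=\cW_0\cap U\cap X_0$ satisfies the following estimates.
\begin{itemize}
\item[\rm(a)] $\Dim_{\Pibf,\lan}(Z)\ge \dfrac{h}{h+L}$.
\item[\rm(b)] If $\Pibf$ is $\lan$-regular and $\theta<h$, then
$\Dim_{\lan}(Z)\ge \dfrac{h-\theta}{h-\theta+L}$.
\item[\rm(c)] If $\lan$ is doubling and $\lan(B(x,r))\le Cr^\sigma$ for all balls,
with $\sigma>0$, then
$\Dim_{\lan}(Z)\ge \dfrac{\sigma\log\beta}{\sigma\log\beta+L}$.
\end{itemize}
\end{theorem}

For almost every $x_0$ we have $\theta=0$, and we obtain
\cite[Theorem 1.2]{FMP}, where the bound in (c) is the smaller number
$1-L/(\sigma\log\beta)$. We also recover the pointwise version
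\cite[Theorem 6.1]{FMP}, without its assumption that $x_0$ be ``approximable''
(see Remark \ref{compare}).

Part (b) needs a warning. The proof in \cite{FMP} applies the regularity
condition to subfamilies of the partitions $\cP_n$, although the definition
printed there imposes it only on the whole of $\cP_n$. Our Definition
\ref{regular} imposes it on subfamilies, and it holds in the situations for which
regularity is asserted in \cite{FMP}: grids of intervals and grids of squares.
Some such correction is unavoidable. In Section \ref{example} we exhibit a system
which is regular in the printed sense and for which (b) fails at almost every
$x_0$.

\medskip

\noindent{\bf Coding.}

\medskip

The relation $T^n(x)\in D_t$ says that the itinerary of $x$ copies, from place
$n$ on, the first $t+1$ symbols of the itinerary of $x_0$. We deduce Theorem
\ref{main} from the following symbolic statement. Taking $n_j=j$, it also gives
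\cite[Theorem 1.4]{FMP}.

\begin{theorem}\label{code}
Let the system, $U$ and $x_0\in X_0$ be as above. Let $n_j\to\infty$ and $t_j$ be
positive integers, put
$$
L=\limsup_{j\to\infty}\frac1{n_j}\log\frac1{a_{t_j}}\,,\qquad
\theta=\limsup_{j\to\infty}\frac1{n_j}\max_{1\le k\le t_j}\log\frac{a_{k-1}}{a_k}\le L\,,
$$
and suppose that $L<\infty$. Then {\rm (a), (b)} and {\rm (c)} hold, with these
values of $L$ and $\theta$, for
$$
Z=\{x\in U\cap X_0:\ T^{n_j}(x)\in D_{t_j}\ \text{for infinitely many } j\}.
$$
\end{theorem}

\medskip

\noindent{\bf Earlier work and the method.}

\medskip

Lower bounds of this shape go back to R. Hill and S. Velani \cite{HV}, for
expanding rational maps. See \cite{FMP2}, \cite{R} and the survey \cite{HHL} for
later results. The proof in \cite{FMP} builds a Cantor subset of $\cW$ and
follows a mass distribution through all its generations. Today that construction
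is often delegated to a general principle: K. Falconer's classes of sets with
large intersection \cite{Fa}, the mass transference principle \cite{BV}, or the
Hausdorff content criteria of S. Eriksson-Bique \cite{EB} and Y. He \cite{He}.
These principles have substantial proofs of their own. They also assume a
Euclidean space, an Ahlfors regular measure or a doubling gauge, which an
expanding system need not provide.

We use instead Lemma \ref{baire}. Its hypotheses are modelled on the Frostman
type lemmas of T. Persson and H. Reeve \cite{PR} and of Persson \cite{P}, which
are the closest results we know. The idea of estimating one measure at each
stage, instead of a limit measure, comes from there. Those lemmas rest on
Falconer's classes and their generalizations, whereas ours is proved directly in
a few lines: given a cover which is too economical, we restrict $\lan$ to what it
leaves uncovered and apply Baire's theorem on the support. Baire's theorem is a
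familiar tool for showing that a limsup set meets a closed set, see \cite{KPX},
but we have not seen it used with this choice of closed set. The proof of Theorem
\ref{measure} is a first entry decomposition, the device behind L\'evy's
conditional Borel-Cantelli lemma.

Apart from the Baire theorem and elementary measure theory, we quote only the two
classical Theorems A and B of Section \ref{expanding}, which \cite{FMP} quotes as
well. No result proved in \cite{FMP} is used.

\medskip

The paper is arranged as follows. Section \ref{grids} defines the dimensions and
proves Lemma \ref{baire}. Section \ref{expanding} collects what we need about
expanding maps. Theorem \ref{measure} is proved in Section \ref{measureresults},
and Theorems \ref{main} and \ref{code} in Section \ref{dimension}, which is
independent of Section \ref{measureresults}. Section \ref{example} contains the
counterexample.

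\medskip

\noindent{\it Notation.} Balls are open, and $\overline B$ is the closure of $B$.
The letters $c$ and $C$ denote positive constants, which may change from line to
line. They may depend on the system and on $x_0$, but not on the times, blocks or
balls being estimated. We write $A\asymp A'$ for $cA'\le A\le CA'$.

\section{Grids and dimensions}\label{grids}

A {\it grid} is a sequence $\Pibf=\{\cP_n\}$ in which each $\cP_n$ consists of
disjoint nonempty open sets covering almost all of $X$, each member of
$\cP_{n+1}$ lies in a member of $\cP_n$, and $\sup_{P\in\cP_n}\diam P\to0$. The
members of $\cP_n$ are the {\it blocks of generation $n$}.

\begin{definition}
For $Z\subset X$ and $0<s\le1$ let
${\cal H}^s_\lan(Z)=\lim_{\ep\to0}\inf\sum_i\lan(B_i)^s$, the infimum being over
countable covers of $Z$ by balls of diameter at most $\ep$. Define
${\cal H}^s_{\Pibf,\lan}(Z)$ in the same way, using blocks of generation at least
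$1/\ep$. The dimensions $\Dim_\lan(Z)$ and $\Dim_{\Pibf,\lan}(Z)$ are the suprema
of those $s$ for which the corresponding quantity is positive $($zero if there is
none$)$.
\end{definition}

\begin{definition}\label{regular}
The grid $\Pibf$ is $\lan$-regular if there is $C$ such that, for every ball $B$
and every $n$,
\begin{equation}\label{reg}
\lan\Big(\bigcup\{P\in\cP_n:\ P\cap B\ne\emptyset,\ \lan(P)\le\lan(B)\}\Big)\le C\lan(B).
\end{equation}
\end{definition}

A grid of intervals is regular with $C=3$, since at most two blocks of $\cP_n$
meet $B$ without being contained in it. A grid of cubes in $[0,1]^N$ is regular
for Lebesgue measure, since the cubes in (\ref{reg}) lie in a fixed dilate of $B$.

\begin{lemma}\label{closure}
We have $\lan(\overline B)\le C\lan(B)$ if $B$ is a block, and also if $B$ is a
ball and either $\lan$ is doubling or $\Pibf$ is $\lan$-regular.
\end{lemma}

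\begin{proof}
The boundary of a block misses all blocks of the same generation, so it is null.
The doubling case is clear. In the regular case, if $x\in\overline B\cap X_0$
then $P(n,x)$ meets $B$ and $\lan(P(n,x))\to\lan(\{x\})=0$. So $x$ belongs to the
union in (\ref{reg}) for all large $n$, and Fatou's lemma applies.
\end{proof}

All our lower bounds come from the next lemma.

\begin{lemma}\label{baire}
Let $\cB$ be a family of open sets and let $s>0$. For $j\ge1$ let $E_j$ be an
open set and let $\nu_j\ll\lan$ be a finite measure carried by $E_j$. Suppose that
\begin{itemize}
\item[\rm(i)] $\liminf_{j\to\infty}\nu_j(V)\ge c\,\lan(V)$ for every open set $V$,
\item[\rm(ii)] $\nu_j(\overline B)\le C\,\lan(B)^s$ for every $j$ and every $B\in\cB$.
\end{itemize}
If $U$ is open and $B_1,B_2,\ldots\in\cB$ cover $U\cap\limsup_jE_j$, then
$$
\sum_i\lan(B_i)^s\ge \frac cC\,\lan(U).
$$
\end{lemma}

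\begin{proof}
Suppose that the sum is smaller. Let $F=\bigcup_i\overline{B_i}$, and let $K$ be
the support of the restriction of $\lan$ to $X\setminus F$. Since $X$ is
separable, an open set $V$ meets $K$ if and only if $\lan(V\setminus F)>0$. In
particular $K$ misses every $B_i$.

Let $V$ be open and $m\ge0$. Applying (i) to the open set
$V_m=V\setminus\bigcup_{i\le m}\overline{B_i}$ and (ii) to the remaining $B_i$,
we get
$$
\liminf_{j\to\infty}\nu_j(V\setminus F)\ge c\,\lan(V_m)-C\sum_{i>m}\lan(B_i)^s .
$$
For $V=U$ and $m=0$ the right side is positive, so $U$ meets $K$. For any $V$
which meets $K$, the right side tends to $c\,\lan(V\setminus F)>0$ as
$m\to\infty$. Hence $\lan((V\cap E_j)\setminus F)>0$, that is, $V\cap E_j$ meets
$K$, for all large $j$.

Thus each set $K\cap\bigcup_{j\ge N}E_j$ is open and dense in $K$. Being closed
in $X$, the set $K$ is locally complete. By Baire's theorem
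$K\cap\limsup_jE_j$ is dense in $K$, so it contains a point of $U$. This point
lies in no $B_i$, a contradiction.
\end{proof}

\section{Expanding maps}\label{expanding}

Following \cite{M} and \cite{FMP}, we call $(X,d,\lan,T)$ an {\it expanding
system} if $T$ is measurable and the following conditions hold.

\begin{itemize}
\item[(A)] Almost all of $X$ is covered by a family $\cP_0$ of disjoint nonempty
open sets of uniformly bounded diameter, on each of which $T$ is injective. If
$P,P'\in\cP_0$ and $T(P)$ meets $P'$, then $T(P)\supset P'$ and the inverse branch
$P'\longrightarrow P$ is an open map. For some $n_0\ge1$, all the sets
$P\cap T^{-n_0}(P')$ have positive measure.

\item[(B)] There is a measurable function $\J$, positive on each $P\in\cP_0$, with
$\lan(T(A))=\int_A\J\,d\lan$ for Borel sets $A\subset P$. For some $\alpha>0$,
$$
|\J(x)/\J(y)-1|\le C\,d(T(x),T(y))^\alpha\qquad (x,y\in P\in\cP_0).
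$$

\item[(C)] Let $\cP_n$ consist of the sets $P\cap T^{-1}(P')$ with $P\in\cP_0$,
$P'\in\cP_{n-1}$ and $P'\subset T(P)$. For some $\beta>1$, any two points $x,y$ of
one member of $\cP_n$ satisfy $d(T^n(x),T^n(y))\ge c\,\beta^n d(x,y)$.
\end{itemize}

These conditions show at once that $\Pibf=\{\cP_n\}$ is a grid and that
\begin{equation}\label{diam}
\diam Q\le C_0\,\beta^{-n}\qquad (Q\in\cP_n).
\end{equation}
For $i\le n$, the map $T^i$ takes $Q\in\cP_n$ bijectively onto a block of
$\cP_{n-i}$. If $P\in\cP_k$ is contained in $T^n(Q)$, then
$Q\cap T^{-n}(P)\in\cP_{n+k}$.

\medskip

\noindent{\bf Theorem A} (\cite[p.~172]{M}). {\it An expanding system has an
invariant probability $\mu\ll\lan$ which is exact, hence mixing, and whose density
is bounded away from $0$ and $\infty$ on each block of $\cP_0$.}

\medskip

This is the measure $\mu$ of our statements, and these are the only properties of
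it that we use. Since $d\lan/d\mu\in L^1(\mu)$, mixing gives
\begin{equation}\label{mix}
\lim_{n\to\infty}\lan(A\cap T^{-n}(D_0))=\mu(D_0)\,\lan(A)
\qquad\text{for every Borel set } A .
\end{equation}

\noindent{\bf Theorem B (Shannon, McMillan, Breiman)} (\cite[p.~209]{M}). {\it If
$\mu$ is ergodic and $H_\mu(\cP_0)<\infty$, then $-\frac1n\log\mu(P(n,x))$ tends
to the entropy $h_\mu(T,\cP_0)$ for $\mu$-almost every $x$.}

\medskip

By (\ref{diam}) the partition $\cP_0$ is generating, so $h_\mu(T,\cP_0)=h$. This
number is positive because $T$ is exact. As $\lan$ and $\mu$ are comparable on
$P(0,x)$,
\begin{equation}\label{smb}
\lim_{n\to\infty}\frac1n\log\frac1{\lan(P(n,x))}=h\qquad\text{for almost every } x .
\end{equation}

We also need the usual distortion estimate.

\begin{lemma}\label{distortion}
If $Q\in\cP_n$ and $T^n(Q)=D_0$, then
$\lan(Q\cap T^{-n}(D_k))\asymp a_k\,\lan(Q)$ for all $k\ge0$.
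\end{lemma}

\begin{proof}
Let $\J_n=\prod_{i<n}\J\circ T^i$. For $x,y\in Q$, (B) and (\ref{diam}) give
$$
\frac{\J_n(x)}{\J_n(y)}\le\prod_{i=1}^n\big(1+C\beta^{-\alpha(n-i)}\big)\le C .
$$
The integrals of $\J_n$ over $Q\cap T^{-n}(D_k)$ and over $Q$ are $a_k$ and $a_0$.
Dividing them proves the lemma.
\end{proof}

\section{Measure results}\label{measureresults}

\begin{proof}[Proof of Theorem $\ref{measure}$]
The hypothesis persists when $r_n$ is divided by a constant, so it is enough to
treat $\cW$. Fix $m$ and suppose that
$$
F=\{x\in X_0:\ d(T^n(x),x_0)\ge r_n\ \text{for all } n\ge m\}
$$
has positive measure. Choose $\eta$ with $\od+\ot/\log\beta<\eta<\delta$. Since
$\sum_n r_n^\delta=\infty$, we have $r_N\ge N^{-1/\eta}$ for infinitely many $N$.
Let $N\to\infty$ along these values, and let $t$ be the least integer with
$\rho_t<N^{-1/\eta}$. Then $t\to\infty$ and $\rho_{t-1}\ge N^{-1/\eta}$, so
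(\ref{diam}) gives $t\le(1+o(1))\log N/(\eta\log\beta)$. Therefore
$$
\log\frac1{a_t}=\log\frac1{a_{t-1}}+\log\frac{a_{t-1}}{a_t}
\le\Big(\frac{\od+\ot/\log\beta}{\eta}+o(1)\Big)\log N ,
$$
and so $Na_t/t\to\infty$.

Let $I$ be the set of multiples of $t$ in $[N/2,N]$. For $n\in I$ let $F_n$ be the
set of $x\in X_0$ such that $T^i(x)\notin D_t$ for all $i\in I$ with $i<n$. These
$i$ satisfy $i+t\le n$, so $F_n$ is a union of blocks of $\cP_n$ up to a null set.
They also satisfy $\rho_t<r_N\le r_i$, so $F\subset F_n$ once $N\ge2m$. By Lemma
\ref{distortion} and (\ref{mix}), for $N$ large,
$$
\lan(F_n\cap T^{-n}(D_t))\ge c\,a_t\,\lan(F_n\cap T^{-n}(D_0))\ge c\,a_t\,\lan(F).
$$
The sets on the left are pairwise disjoint. Hence
$\lan(X)\ge c\,(N/(2t)-1)\,a_t\,\lan(F)\to\infty$, which is absurd.
\end{proof}

\section{Dimension estimates}\label{dimension}

\begin{proof}[Proof of Theorem $\ref{code}$]
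We treat the three parts together. Let $\cB$ be the family of all blocks in (a)
and the family of all balls in (b) and (c), and let
$$
\kappa=h\ \text{ in (a)},\qquad \kappa=h-\theta\ \text{ in (b)},\qquad
\kappa=\sigma\log\beta\ \text{ in (c)}.
$$
Fix $0<s<\kappa/(\kappa+L)$, and then $\ep>0$ so small that
\begin{equation}\label{eps}
s(L+\ep)\le(1-s)(\kappa-2\ep).
\end{equation}
Write $n=n_j$, $t=t_j$ and $q=e^{-n(h-\ep)}$. After discarding finitely many $j$
we may assume that
$$
a_t\ge e^{-n(L+\ep)},\qquad a_{k-1}/a_k\le e^{n(\theta+\ep)}\quad(1\le k\le t).
$$
Let $\cQ_j$ be the family of $Q\in\cP_n$ with $T^n(Q)=D_0$ and $\lan(Q)\le q$. For
such $Q$ let $Q_k=Q\cap T^{-n}(D_k)$, a block of generation $n+k$. Define
$$
E_j=\bigcup_{Q\in\cQ_j}Q_t\,,\qquad \nu_j(A)=\frac{\lan(A\cap E_j)}{a_t}\,.
$$
The sets $E_j$ are open. A point in infinitely many of them lies in blocks of
arbitrarily high generation, hence in $X_0$, and so $U\cap\limsup_jE_j\subset Z$.
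It therefore suffices to check (i) and (ii) of Lemma \ref{baire}, which will show
that the dimension of $Z$ is at least $s$. By Lemma \ref{distortion},
\begin{equation}\label{mass}
\nu_j(Q)=\nu_j(Q_k)\asymp\lan(Q)\asymp\lan(Q_k)/a_k
\qquad(Q\in\cQ_j,\ 0\le k\le t).
\end{equation}

\smallskip

\noindent{\it Condition} (i). Let $V$ be open. By (\ref{diam}) and (\ref{smb}),
almost every $x\in V$ satisfies $P(n,x)\subset V$ and $\lan(P(n,x))\le q$ for all
large $j$. So the members of $\cQ_j$ contained in $V$ cover $V\cap T^{-n}(D_0)$
except for a set of measure $o(1)$. Now (i) follows from (\ref{mass}) and
(\ref{mix}).

\smallskip

\noindent{\it Condition} (ii). Let $B\in\cB$. Lemma \ref{closure} gives
\begin{equation}\label{first}
\nu_j(\overline B)\le C\lan(B)/a_t\le C\lan(B)\,e^{n(L+\ep)} .
\end{equation}
We claim that also
\begin{equation}\label{second}
\nu_j(\overline B)\le C\lan(B)\qquad\text{or}\qquad
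\nu_j(\overline B)\le Ce^{-n(\kappa-2\ep)} .
\end{equation}
The first alternative implies (ii), because $\lan$ is finite and $s<1$. In the
second, raise that inequality to the power $1-s$ and (\ref{first}) to the power
$s$, and multiply. By (\ref{eps}) we again get (ii).

It remains to prove (\ref{second}). An open set which meets $\overline B$ meets
$B$, so (\ref{mass}) gives, for $0\le k\le t$,
\begin{equation}\label{hull}
\nu_j(\overline B)\le\frac C{a_k}\,
\lan\Big(\bigcup\{Q_k:\ Q\in\cQ_j,\ Q_k\cap B\ne\emptyset\}\Big).
\end{equation}

(a) Take $k=0$. If the block $B$ has generation at most $n$, the union in
(\ref{hull}) is contained in $B$. Otherwise it consists of at most one block, of
measure at most $q$.

(b) By (\ref{mass}) there is a constant $C_*$ with $\lan(Q_k)\le C_*q\,a_k$. Let
$k$ be the least index in $\{0,\dots,t\}$ for which $C_*q\,a_k\le\lan(B)$, and let
$k=t$ if there is none. Then
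$$
\nu_j(\overline B)\le C\lan(B)/a_k\,,
$$
by (\ref{hull}) and (\ref{reg}) if such an index exists, and by (\ref{first}) if
not. For $k=0$ this is the first alternative. For $k\ge1$ we have
$\lan(B)<C_*q\,a_{k-1}$, whence
$\nu_j(\overline B)\le Cq\,a_{k-1}/a_k\le Ce^{-n(h-\theta-2\ep)}$.

(c) Take $k=0$. Let $B=B(y,r)$ and $R=\max\{r,C_0\beta^{-n}\}$. By (\ref{diam})
the union in (\ref{hull}) is contained in $B(y,2R)$. This ball has measure at most
$C\lan(B)$ if $R=r$, and at most $C\beta^{-n\sigma}=Ce^{-n\kappa}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Fix $\gamma>\ol$. For large $j$ let $t_j=j$, and let $n_j$ be the integer part of
$\gamma^{-1}\log(1/\rho_j)$. Then $n_j\to\infty$ and
$\rho_j\le e^{-\gamma n_j}=o(r_{n_j})$, so the set of Theorem \ref{code} is
contained in $\cW_0$. Its parameter $L$ equals $\gamma\od$. By (\ref{diam}),
$\limsup_j t_j/n_j\le\gamma/\log\beta$, so its parameter $\theta$ is at most
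$\gamma\min\{\od,\ot/\log\beta\}$. Apply Theorem \ref{code} and let $\gamma$
decrease to $\ol$.
\end{proof}

\begin{remark}\label{compare}\rm
The bound of \cite[Theorem 6.1]{FMP} for regular grids is
$$
\frac h{h+L}\Big(1-\frac{\ot\,\od\,\ol^{\,2}}{h^2\log\beta}\Big)
\le\frac h{h+L}\Big(1-\frac{\theta L}{h^2}\Big).
$$
Recall that $\theta\le L$. If $\theta\ge h$, the right side is not positive. If
$\theta<h$, it is at most $(h-\theta)/(h-\theta+L)$, an inequality which reduces
to $\theta L(L-\theta)\ge0$. That theorem also says that the dimensions are
unchanged when $\mu$ replaces $\lan$. Indeed $Z$ is the countable union of the
sets $\{x\in Z:\ B(x,1/m)\subset P\}$, with $P\in\cP_0$ and $m\ge1$, and the two
measures are comparable on all small sets which meet a given one of them.
\end{remark}

\section{An example}\label{example}

Definition 2.5 of \cite{FMP} asks for (\ref{reg}) only when {\it every} block of
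$\cP_n$ has measure at most $\lan(B)$. In the proof of Theorem 6.1 there, however,
$\lan(B)$ is compared only with the blocks which meet the Cantor set, and these may
be exponentially smaller than the largest block. The following example, which is
not needed for the proofs above, shows that the difference matters.

\begin{theorem}
There is an expanding system with $H_\mu(\cP_0)<\infty$, regular in the sense of
{\rm\cite[Definition 2.5]{FMP}}, such that for $r_n=4^{-2n}$ and almost every
$x_0$ we have $\Dim_\lan(\cW)=0$ and $h/(h+\od\,\ol)=1/3$.
\end{theorem}

\begin{proof}
Let $T$ be the shift on $X=\{1,2,\dots\}^{\N}$, and let $\lan=\mu$ be the Bernoulli
measure in which the letter $a$ has probability $2^{-a}$. Write $[v]$ for the
cylinder of a word $v$ and $|v|$ for its length. The blocks are the cylinders, and
the largest measure of a cylinder of length $N$ is $2^{-N}$. Also
$h=H_\mu(\cP_0)=2\log2$.

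\smallskip

\noindent{\it The metric.} For $S=T^{-i}[v]$ with $i,|v|\ge1$ put $N(S)=i+|v|$, and
call $S$ {\it thin} if $2\lan(S)\le2^{-N(S)}$. Label the countably many thin sets
by distinct letters, giving $S$ a letter $a$ so large that $2^{1-a}\le\lan(S)$.
Then $a>N(S)$. Write $S=S_a$, and let $S_a=\emptyset$ if $a$ is not used. If $x$
begins with $a$ and $y$ with a smaller letter, define
$$
d(x,y)=d(y,x)=\begin{cases}2-4^{-a}&\text{if } y\in S_a,\\ 2&\text{otherwise,}\end{cases}
$$
and put $d(ux,uy)=d(uy,ux)=4^{-|u|}d(x,y)$ for every word $u$.

To check the triangle inequality for three distinct points, delete their common
prefix. If the first letters are all different, the three distances lie in
$(1,2]$. Otherwise two of the points, $x$ and $y$, share a first letter, and $z$
begins with another letter $a$. Then $d(x,y)\le1/2$, while $d(x,z)$ and $d(y,z)$
exceed $1$. The last two are equal, or else differ by $4^{-a}$ with exactly one of
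$x,y$ in $S_a$. In that case $x$ and $y$ disagree among their first $N(S_a)<a$
letters, and $d(x,y)>4^{-a}$.

So $d$ is a metric, comparable to the usual complete ultrametric of ratio $1/4$. On
$[a]$ the shift multiplies distances by $4$ and has constant Jacobian $2^a$. Hence
the system is expanding, and $\od=1$ almost everywhere. As $\ol=4\log2$, we get
$h/(h+\od\,\ol)=1/3$.

\smallskip

\noindent{\it Regularity.} Let $B\ne X$ be a ball, with radius in
$(2\cdot4^{-k-1},2\cdot4^{-k}]$ and centre in $[ua]$, where $|u|=k$. Then
$[ua]\subset B\subset[u]$, and each $[ub]$ with $b>a$ is contained in $B$ or
disjoint from it. The part of $B$ in $\bigcup_{b<a}[ub]$ is either empty or equal to
\begin{equation}\label{part}
\{uy:\ y\in S_a,\ y \text{ begins with a letter less than } a\}.
\end{equation}
If it is empty, then $B$ is a union of cylinders of length $k+1$, and
$\lan(B)<2^{-k}$ unless $B=[u]$. If not, $B$ is a union of cylinders of length
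$k+N(S_a)$, and
\begin{equation}\label{small}
\lan(B)\le\lan[u]\,\big(2^{1-a}+\lan(S_a)\big)\le2\,\lan[u]\,\lan(S_a)\le2^{-k-N(S_a)} .
\end{equation}
In both cases $2^{-N}\le\lan(B)$ forces $B$ to be a union of cylinders of length
$N$. The printed condition therefore holds with $C=1$.

\smallskip

\noindent{\it The dimension.} Let $v_n$ consist of the first $2n$ letters of $x_0$.
For almost every $x_0$ we have $\lan[v_n]=2^{-(4+o(1))n}$. Fix $m\ge1$. For large
$n$ the set $T^{-(n-m)}[v_n]$ is thin, and its label $b_n$ tends to infinity. For
$|u|=m$ let $B_{u,n}$ be a ball of radius $2\cdot4^{-m}$ centred in $[ub_n]$. It
contains the set (\ref{part}) with $a=b_n$, and (\ref{small}) gives
$\lan(B_{u,n})\le2\,\lan[u]\,\lan[v_n]$.

If $x\in\cW\cap[u]$, then $T^n(x)\in[v_n]$ for infinitely many $n$, and so
$x\in B_{u,n}$ for infinitely many $n$. Thus for every large $N$ the balls
$B_{u,n}$ with $n\ge N$ cover $\cW$. Their diameters are at most $2\cdot4^{-m}$,
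and for every $s>0$
$$
\sum_{|u|=m}\ \sum_{n\ge N}\lan(B_{u,n})^s
\le2^s\Big(\sum_{a\ge1}2^{-as}\Big)^m\sum_{n\ge N}\lan[v_n]^s\longrightarrow0
\qquad(N\to\infty).
$$
Since $m$ is arbitrary, ${\cal H}^s_\lan(\cW)=0$.
\end{proof}

\begin{thebibliography}{FMP2}

\bibitem[BV]{BV} V. Beresnevich and S. Velani, A mass transference principle and
the Duffin-Schaeffer conjecture for Hausdorff measures, {\it Ann. of Math.}
{\bf 164} (2006), 971--992.

\bibitem[EB]{EB} S. Eriksson-Bique, A new Hausdorff content bound for limsup sets,
arXiv:2201.13412.

\bibitem[Fa]{Fa} K.J. Falconer, Sets with large intersection properties,
{\it J. London Math. Soc.} {\bf 49} (1994), 267--280.

\bibitem[FMP]{FMP} J.L. Fern\'andez, M.V. Meli\'an and D. Pestana, Quantitative
recurrence properties of expanding maps, arXiv:math/0703222 (2007). All numbered
references to their results are to this text.

\bibitem[FMP2]{FMP2} J.L. Fern\'andez, M.V. Meli\'an and D. Pestana, Expanding maps,
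shrinking targets and hitting times, {\it Nonlinearity} {\bf 25} (2012), 2443--2471.

\bibitem[He]{He} Y. He, A unified approach to mass transference principle and large
intersection property, arXiv:2402.00513.

\bibitem[HV]{HV} R. Hill and S. Velani, The ergodic theory of shrinking targets,
{\it Invent. Math.} {\bf 119} (1995), 175--198.

\bibitem[HHL]{HHL} Z.-N. Hu, J.-J. Huang and B. Li, Shrinking targets versus
recurrence: a survey on the Hausdorff dimension theory, arXiv:2610.19546.

\bibitem[KPX]{KPX} D. Khoshnevisan, Y. Peres and Y. Xiao, Limsup random fractals,
{\it Electron. J. Probab.} {\bf 5} (2000).

\bibitem[M]{M} R. Ma\~n\'e, {\it Ergodic Theory and Differentiable Dynamics},
Springer, 1987.

\bibitem[P]{P} T. Persson, Inhomogeneous potentials, Hausdorff dimension and
shrinking targets, {\it Ann. H. Lebesgue} {\bf 2} (2019), 1--37.

\bibitem[PR]{PR} T. Persson and H.W.J. Reeve, A Frostman type lemma for sets with
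large intersections, and an application to Diophantine approximation,
arXiv:1302.0954.

\bibitem[R]{R} H.W.J. Reeve, Shrinking targets for countable Markov maps,
arXiv:1107.4736.

\end{thebibliography}

\end{document}
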